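\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\simq}{\sim_{\mathbb{Q}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of abundance for irregular 3-folds]{A short proof of abundance for non-uniruled irregular 3-folds in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's abundance theorem for klt pairs on non-uniruled 3-folds with non-trivial Albanese maps in characteristic $p>5$. The argument does not distinguish cases by the dimension or the separability of the Albanese map, and it avoids Iitaka's conjecture for 3-folds and the semipositivity theorems behind it.
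\end{abstract}

\maketitle

\section{Introduction}

The minimal model program for klt 3-folds is available in characteristic $p>5$ (\cite{HX15}, \cite{Bir16}, \cite{BW17}), and abundance predicts that the log canonical divisor of a minimal model is semi-ample. Zhang confirmed this for irregular 3-folds which are not uniruled (\cite[Theorem 1.1]{Zha19}). Our purpose is to give a simpler proof of his theorem.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>5$, and let $(X,B)$ be a $\Q$-factorial projective klt pair of dimension three over $k$, with $B$ an effective $\Q$-divisor. Suppose that

(1) $K_X+B$ is nef; and

(2) $X$ is not uniruled, and its Albanese map is not constant.\\
Then $K_X+B$ is semi-ample.
\end{thm}

\medskip

\textbf{Strategy of the proof:}
Put $L=K_X+B$. We fix a non-constant morphism from $X$ to a simple abelian variety $A$ with a principal polarization $\Theta$. Let $|L|_A$ be the set of effective $\Q$-divisors which are $\Q$-linearly equivalent to $L$ up to a twist from $\Pic^0(A)$. There are three steps.

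First, $L$ is semi-ample as soon as $L-G$ is pseudo-effective for some $G$ with $\kappa(G)\geq 1$ (Theorem \ref{moving}). This hypothesis is automatic for $L+\epsilon\Theta$. Hence $L$ descends to a divisor $M$ on a variety $Z$ over $A$, where $M$ is nef and ample over $A$.

Second, for any such $Z$ and $M$, in any dimension and with arbitrary normal singularities, either some $|K_Z+mM|_A$ has two elements, or $M\equiv 0$ and $K_Z\simq 0$ (Theorem \ref{dichotomy}). This comes from Serre vanishing, the Frobenius trace and the Fourier--Mukai transform.

Third, if $|L|_A$ has two elements, then $L$ is semi-ample (Proposition \ref{two}). Indeed, unless $M$ is big, adjunction shows that the two twists agree, so the first step applies.

When $\dim Z\geq 2$, the divisor $M-K_Z$ is effective up to $\Q$-linear equivalence, and the last two steps give the theorem at once. When $Z$ is a curve, a perturbation of $B$ reduces us to the case $\dim Z=3$.

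\medskip

Non-uniruledness is used only once, to exclude that $X\to Z$ is a conic bundle. Witaszek's canonical bundle formula covers that case, so we also recover a later result of Zhang and Witaszek (\cite{Zha20}, \cite[Corollary 4.13]{Wit21}).

\begin{cor}\label{uniruled}
Theorem \ref{main} remains true when $X$ is uniruled.
\end{cor}

\medskip

Sec. \ref{pre} states the results that we quote for Theorem \ref{main}. The main ones are the minimal model program for 3-folds, abundance for surfaces, and effectivity of the relative canonical divisor of an elliptic fibration. The three steps above occupy Sec. \ref{sec-moving}, \ref{sec-ab} and \ref{sec-proof}.

The proof in \cite{Zha19} rests on subadditivity of Kodaira dimensions and its logarithmic variants (\cite{Pat14}, \cite{CZ15}, \cite{Eji17}, \cite{EZ18}), on an induction over quotients by foliations, and on a separate study of each Albanese dimension. The proof in \cite{Zha20}, adapted to lc pairs and $p>3$ in \cite{Xu24}, establishes further cases of subadditivity and combines them with \cite{Zha19}. Abundance without an irregularity assumption has since been treated in \cite{Xu23} for numerical dimension two, and in the preprints \cite{BWX26} and \cite{OAI26} for numerical dimension one. None of these abundance theorems is used here.

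Several of our ideas come from earlier work.
\begin{itemize}
\item For $\kappa(L)\geq1$, Theorem \ref{moving} is due to Waldron, Das--Waldron and Zhang (\cite{Wal17}, \cite{DW19}, \cite{Zha19}), and Lemma \ref{contract} is Waldron's idea. Like \cite{Zha19} we then restrict to a hyperplane section, but Zariski's theorem on finite base loci replaces the argument with algebraic spaces and Keel's theorem.
\item The use of Frobenius traces together with the Fourier--Mukai transform is due to Hacon and Patakfalvi (\cite{HP16}, see also \cite{HPZ19}). The closest precedent for Sec. \ref{sec-ab} is \cite{Zha20}, where the image of a trace map is generically generated by numerically trivial line bundles after an isogeny. We work on $Z$ and obtain generation in codimension one, so the generically finite case needs no separate treatment.
\item Comparing two twists on the boundary of a dlt model is an idea of Ejiri and Zhang (\cite[Sec. 4]{EZ18}, \cite{Zha20}). We replace their choice of boundary components, made case by case, with one computation of intersection numbers.
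\item The threshold divisor in Sec. \ref{curve} is taken from \cite{Zha20}. Working on the canonical model over $A$ is familiar in characteristic zero (cf. \cite{BC15}).
\end{itemize}

\medskip

\textbf{Notation and Conventions:}
Varieties are integral and, apart from generic fibers, defined over an algebraically closed field $k$ of characteristic $p>5$. Boundaries are effective $\Q$-divisors. A \emph{fibration} is a projective morphism $h$ of normal varieties with $h_*\OO=\OO$, and a subscript $\eta$ denotes restriction to its generic fiber. We write $F$ for the absolute Frobenius, $\kappa$ for the Iitaka dimension and $\nu$ for the numerical dimension.

We freely use log resolutions of 3-folds (\cite{CP}) and the negativity lemma. We also use that an intersection number of nef divisors does not decrease when a factor $D$ is replaced by a nef divisor $D'$ with $D'-D$ pseudo-effective.

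Throughout, $A$ is a simple abelian variety with a principal polarization $\Theta$. Pullbacks of $\Theta$ are again denoted by $\Theta$. For a morphism $f\colon Z\to A$ from a normal projective variety and a $\Q$-divisor $D$ on $Z$, not necessarily $\Q$-Cartier, set
$$|D|_A=\{D'\geq 0 \mid D'\simq D+f^*P \text{ for some } P\in\Pic^0(A)\}.$$
Since $\Pic^0(A)$ is divisible, $|tD|_A=t|D|_A$ for rational $t>0$.

\section{Preliminaries}\label{pre}

\subsection{Minimal model theory}

\begin{thm}\label{mmp}
Let $(X,B)$ be a $\Q$-factorial projective dlt pair of dimension three.

(1) Every $(K_X+B)$-negative extremal ray is spanned by a rational curve \textup{(\cite[Theorem 1.1]{BW17})}.

(2) If $K_X+B$ is pseudo-effective, then some $(K_X+B)$-MMP ends with a $\Q$-factorial dlt minimal model \textup{(\cite[Theorem 1.1]{HNT20})}.

(3) If $(X,B)$ is klt and $K_X+B$ is nef and big, then $K_X+B$ is semi-ample \textup{(\cite[Theorem 1.4]{Bir16})}.
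\end{thm}

By (1), a morphism from $X$ to an abelian variety remains a morphism after each step of an MMP.

\begin{thm}[\cite{Tan18}, \cite{Tan20}]\label{surf}
Let $(S,\Delta)$ be a projective lc pair of dimension at most two over any field of positive characteristic.

(1) If $K_S+\Delta$ is nef, then it is semi-ample.

(2) If $S$ is regular and $K_S+\Delta$ is pseudo-effective, then there is a birational morphism $\sigma\colon S\to S_0$ to a normal projective variety such that $K_S+\Delta=\sigma^*\Pi+E$, with $\Pi$ semi-ample and $E$ effective and $\sigma$-exceptional.
\end{thm}

\subsection{Divisors and fibrations}

\begin{lem}\label{std}
Let $h\colon Y\to Z$ be a surjective morphism of projective varieties with $Z$ normal, and let $D$ be a $\Q$-Cartier divisor on $Y$.

(1) If the stable base locus of $D$ is finite, then $D$ is semi-ample.

(2) A $\Q$-Cartier divisor on $Z$ is semi-ample if its pullback to $Y$ is.

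(3) If $h$ is a fibration and $H$ is ample on $Z$, then $\kappa(D+ch^*H)\geq\kappa(D_\eta)+\dim Z$ for $c\gg0$.

(4) Suppose that $h$ is a fibration, $\dim Z\leq 2$, $D$ is nef and $D_\eta\simq0$. After replacing $Y$ and $Z$ by higher birational models, with $Z$ smooth, we have $D\simq h^*M$ for a $\Q$-divisor $M$ on $Z$.
\end{lem}

\begin{proof}
Part (1) is the theorem of Zariski and Fujita (\cite{Zar62}, \cite{Fuj83}), and (2) is \cite[Lemma 2.10]{Kee99}. For (3), take $m$ such that the image of $|mD_\eta|$ has dimension $\kappa(D_\eta)$. Twist $h_*\OO_Y(mD)$ by a multiple of $H$ to make it globally generated, and then add a very ample multiple of $H$. Part (4) is the usual consequence of flattening and Zariski's lemma (\cite[Proposition 2.1]{Kaw85}, \cite[Lemma 3.2]{Wal17}).
\end{proof}

\begin{thm}\label{ell}
Let $h\colon Y\to Z$ be a fibration of projective varieties of relative dimension one.

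(1) If $\deg K_{Y_\eta}\leq0$, then $Y_\eta$ is smooth \textup{(see \cite[Proposition 2.2]{Wit21})}.

(2) If $Y$ and $Z$ are smooth and $Y_\eta$ is smooth of genus one, then $\kappa(K_Y-h^*K_Z)\geq0$ \textup{(\cite[3.2]{CZ15})}.
\end{thm}

\subsection{Abelian varieties}

\begin{lem}\label{av}
(1) If $f\colon Z\to A$ is a non-constant morphism from a normal projective variety, then $f^*\colon\Pic^0(A)\to\Pic(Z)$ has finite kernel.

(2) A successive extension of torsion elements of $\Pic^0(A)$ becomes a trivial bundle after pullback by a multiplication map $[l]\colon A\to A$ with $l>0$.
\end{lem}

\begin{proof}
In (1) we may pull back further and assume that $Z$ is a smooth curve. Its Jacobian surjects onto the simple variety $A$, so the dual map has finite kernel. In (2), one multiplication map makes all the line bundles trivial. Since $[p]^*$ is zero on $H^1(A,\OO_A)$, further pullbacks by $[p]$ split the extensions one at a time.
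\end{proof}

Let $q=\dim A$, let $\hat A$ be the dual abelian variety, and let $\mathcal P$ be the Poincar\'e bundle on $A\times\hat A$.

\begin{thm}[{\cite[Theorem 2.2 and Proposition 3.11]{Muk81}}]\label{mukai}
(1) The functor $\Phi=Rp_{2*}(p_1^*(-)\otimes\mathcal P)$ is an equivalence $D^b(A)\to D^b(\hat A)$, and $\Phi(P^{-1})=k(P)[-q]$ for $P\in\Pic^0(A)$.

(2) If $\Lambda$ is an ample line bundle on $\hat A$, then $Rp_{1*}(\mathcal P\otimes p_2^*\Lambda^{-1})=\mathcal E_\Lambda[-q]$ for a vector bundle $\mathcal E_\Lambda$. There is an isogeny $\varphi\colon\hat A\to A$ of degree $\chi(\Lambda)^2$ such that $\varphi^*\mathcal E_\Lambda$ is a direct sum of copies of $\Lambda$.
\end{thm}

\section{Abundance in the presence of a moving divisor}\label{sec-moving}

\begin{thm}\label{moving}
Let $(X,B)$ be a $\Q$-factorial projective klt 3-fold with $L=K_X+B$ nef. If $L-G$ is pseudo-effective for some $\Q$-divisor $G$ with $\kappa(G)\geq1$, then $L$ is semi-ample.
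\end{thm}

We first remove the surfaces on which $L$ is numerically trivial, following Waldron.

\begin{lem}\label{contract}
Let $(X,B)$ be a $\Q$-factorial projective klt 3-fold with $L=K_X+B$ nef and $\nu(L)=2$. There is a $\Q$-factorial projective klt pair $(X^+,B^+)$, birational to $X$, such that $L$ and $L^+=K_{X^+}+B^+$ have the same pullback to a common resolution, and $L^+$ is not numerically trivial on any prime divisor.
\end{lem}

\begin{proof}
Suppose that $L|_T\equiv0$ for a prime divisor $T$. Choose a rational $\epsilon>0$ with $(X,B+\epsilon T)$ klt, and run a terminating $(L+\epsilon T)$-MMP. Since $L$ is nef, a curve in the first extremal ray is $T$-negative. So it lies in $T$, and it is $L$-trivial. By the negativity lemma this step does not change the pullback of $L$ to a common resolution. Thus $L$ stays nef, and it stays numerically trivial on $T$ unless $T$ is contracted. The same applies to all subsequent steps.

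If $T$ survived, then on the last model we would have, for $H$ ample,
$$L^2\cdot H>0,\qquad L\cdot T\cdot H=0,\qquad \epsilon\, T^2\cdot H=(L+\epsilon T)\cdot T\cdot H\geq0.$$
As $T\cdot H^2>0$, this contradicts the Hodge index theorem. So $T$ is contracted and the Picard number drops. We repeat until no such $T$ is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
Among the $\Q$-divisors $G$ with $L-G$ pseudo-effective, choose one for which $d=\kappa(G)$ is maximal. If $d=3$, then $L$ is big and Theorem \ref{mmp} (3) applies. So let $d\in\{1,2\}$.

\smallskip
\emph{Step 1: $L$ is the pullback of a nef and big divisor in dimension $d$.}
Resolve the map given by a multiple of $G$ and take the Stein factorization. This gives a log resolution $\mu\colon X'\to X$ of $(X,B)$, a fibration $h\colon X'\to Z$ with $\dim Z=d$, and an ample $\Q$-divisor $H_Z$ such that $\kappa(\mu^*G-h^*H_Z)\geq0$. Write
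$$K_{X'}+B'=\mu^*L+E$$
with $(X',B')$ klt and $E\geq0$ exceptional. Theorem \ref{surf} (2), applied to the generic fiber of $h$, gives
$$(\mu^*L)_\eta+E_\eta\simq\sigma^*\Pi+E',$$
where $\Pi$ is semi-ample and $E'\geq0$ is $\sigma$-exceptional.

If $\kappa(\Pi)>0$, then Lemma \ref{std} (3) gives
$$\kappa(L+cG)\geq\kappa(\mu^*L+E+ch^*H_Z)>d\qquad\text{for } c\gg0,$$
and the divisor $(L+cG)/(1+c)$ contradicts the maximality of $d$. Hence $\Pi\simq0$. Now $E'-E_\eta\simq(\mu^*L)_\eta$ is nef and $\sigma_*(E'-E_\eta)\leq0$. The negativity lemma gives $E'-E_\eta\leq0$, and nefness forces equality. So $(\mu^*L)_\eta\simq0$.

By Lemma \ref{std} (4) we may pass to higher models on which $Z$ is smooth and $\mu^*L\simq h^*M$. Then $M$ is nef, $H_Z$ is nef and big, and $h^*(M-H_Z)$ is pseudo-effective. For $H'$ ample on $X'$ we get
$$(h^*M)^d\cdot H'^{\,3-d}\geq (h^*H_Z)^d\cdot H'^{\,3-d}>0,$$
so $M$ is big. If $d=1$, then $M$ is ample and we are done.

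\smallskip
\emph{Step 2: the case $d=2$.}
Here $\nu(L)=2$. Replace $X$ by the model of Lemma \ref{contract}, and $X'$ by a common resolution. The $M$-trivial curves on the surface $Z$ are finite in number and have negative definite intersection matrix. Subtracting a suitable small effective combination of them from $M$ gives an ample divisor. Thus every curve in the stable base locus of $M$ is $M$-trivial.

If a prime divisor $T$ lay in the stable base locus of $L$, its strict transform would map into the stable base locus of $M$. Then $L|_T\equiv0$, which we have excluded. So the stable base locus of $L$ has dimension at most one.

Let $S\subset X$ be a general hyperplane section and $S'\subset X'$ its strict transform. By Lemma \ref{std} (1), $L|_S$ is semi-ample, hence so is $h^*M|_{S'}$. Moreover $h(S')=Z$, because $L^2\cdot S>0$. By Lemma \ref{std} (2), $M$ is semi-ample, and therefore so is $L$.
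\end{proof}

\section{Adjoint divisors over abelian varieties}\label{sec-ab}

The results of this section hold in every dimension and every positive characteristic.

\begin{thm}\label{dichotomy}
Let $f\colon Z\to A$ be a non-constant morphism from a normal projective variety, and let $M$ be a nef and $f$-ample $\Q$-Cartier divisor on $Z$. Then one of the following holds:

(a) $|K_Z+mM|_A$ has at least two elements for some integer $m>0$;

(b) $M\equiv0$ and $K_Z\simq0$.
\end{thm}

The Fourier--Mukai transform enters through the next lemma (cf. \cite{HP16}, \cite{Zha20}).

\begin{lem}\label{factor}
Let $\VV$ be a coherent sheaf on $A$ for which
$$\Sigma=\{P\in\Pic^0(A)\mid H^0(A,\VV\otimes P)\neq0\}$$
is finite. Let $\WW_e$, $e\geq1$, be coherent sheaves on $A$. Assume that for each isogeny $\varphi\colon A'\to A$ of degree prime to $p$ and each ample line bundle $\Lambda$ on $A'$,
\begin{equation}\label{van}
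H^i(A',\varphi^*\WW_e\otimes\Lambda)=0\qquad\text{for } i>0 \text{ and } e\gg0.
\end{equation}
Then there is a homomorphism $\UU\to\VV$, where $\UU$ is a successive extension of line bundles $P^{-1}$ with $P\in\Sigma$, through which every homomorphism $\WW_e\to\VV$ with $e\gg0$ factors. If $\Sigma$ is empty, then $\UU=0$.
\end{lem}

\begin{proof}
Consider the contravariant equivalence $\Psi=R\mathcal{H}om(\Phi(-),\OO_{\hat A})$. By cohomology and base change, $\Phi$ of a sheaf is locally a complex of vector bundles in degrees $[0,q]$. So $\Psi$ of a sheaf lies in degrees $[-q,0]$, and the fiber of $\mathcal H^0(\Psi\VV)$ at $P$ is $H^0(A,\VV\otimes P)^\vee$. Thus $\mathcal H^0(\Psi\VV)$ has finite length and support $\Sigma$. Since $\Psi(P^{-1})=k(P)$, this sheaf equals $\Psi\UU$ for a bundle $\UU$ of the stated form. The truncation triangle
$$\tau\longrightarrow\Psi\VV\longrightarrow\Psi\UU\longrightarrow\tau[1],\qquad \tau=\tau_{<0}\Psi\VV,$$
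defines the map $\UU\to\VV$. It now suffices to show that $\Hom(\tau,\Psi\WW_e)=0$ for $e\gg0$.

Resolve $\tau$ by a complex in negative degrees whose term in degree $-i$ is a sum of copies of $\Lambda_i^{-1}$. We can take for $\Lambda_i$ a positive power of a principal polarization of $\hat A$, with exponent prime to $p$. The terms with $i>q$ do not contribute, since $\Psi\WW_e$ lies in degrees $\geq -q$. For $1\leq i\leq q$, Serre duality and the projection formula give
$$\Hom(\Lambda_i^{-1}[i],\Psi\WW_e)^\vee\cong H^{q+i}(\hat A,\Phi\WW_e\otimes\Lambda_i^{-1})\cong H^i(A,\WW_e\otimes\mathcal E_{\Lambda_i}).$$
The isogeny $\varphi$ attached to $\Lambda_i$ in Theorem \ref{mukai} (2) has degree prime to $p$, so $\OO_A$ is a direct summand of $\varphi_*\OO_{\hat A}$. Hence the last group embeds in a sum of copies of $H^i(\hat A,\varphi^*\WW_e\otimes\Lambda_i)$, which vanishes for $e\gg0$.
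\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Let $n=\dim Z$, let $Z^\circ$ be the smooth locus, and let $\omega=\OO_Z(K_Z)$. Choose a positive Cartier multiple $M_0$ of $M$ and an integer $c$ such that $H=M_0+c\,\Theta$ is very ample. Put $N=(n+1)M_0$. We assume that $|K_Z+pN|_A$ has at most one element, and we prove (b). Set
$$\GG_e=F^e_*\omega\otimes\OO_Z(N)=F^e_*\OO_Z(K_Z+p^eN),\qquad \WW_e=f_*\GG_e.$$
The Frobenius trace gives maps $\GG_{e+1}\to\GG_e$, which are surjective on $Z^\circ$.

\smallskip
\emph{Step 1: Lemma \ref{factor} applies with $\VV=\WW_1$.}
We have $P\in\Sigma$ exactly when $|K_Z+pN+pf^*P|\neq\emptyset$. By our assumption the class $pf^*P$ is the same for all $P\in\Sigma$. By Lemma \ref{av} (1), $\Sigma$ lies in a coset of a finite subgroup.

Given $\varphi$ and $\Lambda$, let $\rho\colon Z'\to Z$ and $f'\colon Z'\to A'$ be the projections from $Z'=Z\times_AA'$. As $\rho$ is \'etale, $\rho^*$ commutes with $F_*$. For $e\gg0$, flat base change and relative Serre vanishing give
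$$H^i(A',\varphi^*\WW_e\otimes\Lambda)=H^i\bigl(Z',\rho^*\omega\otimes(\rho^*\OO_Z(N)\otimes f'^*\Lambda)^{p^e}\bigr).$$
The line bundle $\rho^*\OO_Z(N)\otimes f'^*\Lambda$ is ample, because $\rho^*N$ is nef and $f'$-ample. So Serre vanishing yields \eqref{van}. Let $\UU\to\WW_1$ be the map given by the lemma.

\smallskip
\emph{Step 2: the induced map $f^*\UU\to\GG_1$ is surjective on $Z^\circ$.}
For $1\leq i\leq n$ and $e\gg0$, Serre vanishing gives
$$H^i\bigl(Z,F^e_*\omega\otimes\OO_Z((n+1-i)H)\bigr)=H^i\bigl(Z,\omega\otimes\OO_Z(p^e(n+1-i)H)\bigr)=0.$$
By Castelnuovo--Mumford regularity, $F^e_*\omega\otimes\OO_Z((n+1)H)$ is globally generated. It differs from $\GG_e$ by a line bundle from $A$, so $f^*\WW_e\to\GG_e$ is surjective. The composite $f^*\WW_e\to\GG_e\to\GG_1$ is therefore surjective on $Z^\circ$. It factors through $f^*\UU$, because $\WW_e\to\WW_1$ factors through $\UU$. This proves the claim, and it shows that $\Sigma\neq\emptyset$.

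\smallskip
\emph{Step 3: conclusion.}
Fix $P\in\Sigma$, and put $\UU'=f^*(\UU\otimes P)$ and
$$D_0=K_Z+N+f^*P,\qquad D_1=K_Z+p(N+f^*P).$$
On $Z^\circ$, Step 2 gives a surjection $\UU'\to F_*\OO_Z(D_1)$. By the trace and by adjunction respectively, we obtain surjections on $Z^\circ$
$$\UU'\to\OO_Z(D_0),\qquad F^*\UU'\to\OO_Z(D_1).$$
The elements of $\Sigma$ differ from $P$ by torsion. So by Lemma \ref{av} (2) there is a finite surjective morphism $\pi$ from a normal variety onto $Z$ with $\pi^*\UU'$ trivial. Then $\pi^*D_0$ and $\pi^*D_1$ are base point free over $Z^\circ$. Pushing forward general members, we see that for any prime divisor $\Gamma$ on $Z$, each $D_i$ is $\Q$-linearly equivalent to an effective $\Q$-divisor whose support does not contain $\Gamma$.

Thus $|K_Z+pN|_A$ has exactly one element, and this element contains no prime divisor. That is, $D_1\simq0$. Then $D_0\simq(1-p)(N+f^*P)$ is anti-nef and $\Q$-linearly equivalent to an effective divisor, so $D_0\simq0$ as well. It follows that $N+f^*P\simq0$ and $K_Z\simq0$, which proves (b).
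\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $(X,B)$ be a $\Q$-factorial projective klt 3-fold with $L=K_X+B$ nef and with non-constant Albanese map. Every abelian variety over $k$ is isogenous to a product of simple principally polarized ones (\cite[Sec. 19 and 23]{Mum74}). So there is a non-constant morphism $a\colon X\to A$ with $(A,\Theta)$ as in our conventions.

Translate $\Theta$ so that it does not contain $a(X)$, and take a rational $\epsilon>0$ with $(X,B+\epsilon\Theta)$ klt. Theorem \ref{moving}, with $G=\epsilon\Theta$, shows that $L+\epsilon\Theta$ is semi-ample. So $L+\epsilon\Theta\simq g^*H_Z$ for a fibration $g\colon X\to Z$ and an ample $\Q$-divisor $H_Z$. As $L$ and $\Theta$ are nef, every curve contracted by $g$ is $\Theta$-trivial. Hence $a$ factors as
$$X\xrightarrow{\ g\ }Z\xrightarrow{\ f\ }A,\qquad\text{and}\qquad L\simq g^*M\quad\text{with } M=H_Z-\epsilon\Theta.$$
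The divisor $M$ is nef and $f$-ample.

\begin{prop}\label{two}
If $|L|_A$ has at least two elements, then $L$ is semi-ample.
\end{prop}

\begin{proof}
Let $D_i\simq L+a^*P_i$, $i=1,2$, be distinct effective $\Q$-divisors. In particular $L\not\equiv0$. If $M$ is big, then Theorem \ref{moving} applies with $G=L$. So assume that $r=\nu(L)=\nu(M)$ satisfies $1\leq r<\dim Z$. We will show that $P_1=P_2$ in $\Pic^0(A)\otimes\Q$. Then $\kappa(D_1)\geq1$, and Theorem \ref{moving} applies with $G=D_1$.

Let $H$ be ample on $X$. Since $r<\dim Z$, we have $L^r\cdot g^*H_Z\cdot H^{2-r}>0$. Therefore
\begin{equation}\label{num}
L^{r+1}\cdot H^{2-r}=0,\qquad L^r\cdot\Theta\cdot H^{2-r}>0.
\end{equation}
The same then holds for any nef and big $H$ on any higher model of $X$.

\smallskip
\emph{Step 1: we move the two divisors into a reduced boundary.}
Let $\mu\colon X'\to X$ be a log resolution of $(X,B+D_1+D_2)$. Define a boundary $\Delta'$ by giving coefficient one to the exceptional divisors and to the components of $D_1+D_2$, and by keeping the coefficients of the other components of $B$. Since $(X,B)$ is klt,
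$$K_{X'}+\Delta'=\mu^*L+R,\qquad R\geq0,\qquad \operatorname{Supp}R=\lfloor\Delta'\rfloor.$$
Run an MMP to reach a $\Q$-factorial dlt pair $(Y,\Delta)$ with $N=K_Y+\Delta$ nef. It has a morphism to $A$, again denoted by $a$. Let $D_i'$ be the pushforward of $\mu^*D_i+R$ to $Y$. Then $D'_i\simq N+a^*P_i$, and both $D_i'$ have support $\lfloor\Delta\rfloor=\sum S_j$. So we can write
$$D_1'=\sum d_jS_j,\qquad D_2'=\sum\lambda_jd_jS_j,\qquad d_j,\lambda_j\in\Q_{>0}.$$

Take a common resolution with maps $\alpha$ to $X$ and $\beta$ to $Y$, and set $R'=\beta^*N-\alpha^*L$. Then $-R'$ is $\beta$-nef and $\beta_*R'\geq0$. Also $R'$ is $\alpha$-nef, and $\alpha_*R'\leq\mu_*R\leq c(D_1+D_2)$ for some $c>0$. The negativity lemma, applied twice, gives
$$0\leq\beta^*N-\alpha^*L\leq c\,\alpha^*(D_1+D_2)\equiv 2c\,\alpha^*L.$$
Hence \eqref{num} holds with $N$ in place of $L$. Let $J=N$ if $r=2$, and let $J$ be an ample divisor on $Y$ if $r=1$. With the notation $\langle x,y\rangle=x\cdot y\cdot J$, we have shown that
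$$\langle N,N\rangle=0,\qquad\langle N,\Theta\rangle>0.$$

\smallskip
\emph{Step 2: if $j\neq l$ and $\langle S_j,S_l\rangle>0$, then $\lambda_j=\lambda_l$.}
This is Zariski's lemma. The numbers $\langle N,S_j\rangle$ are non-negative and $\sum d_j\langle N,S_j\rangle=0$. So $\langle D_1',S_j\rangle=\langle N,S_j\rangle=0$ for all $j$, and consequently
$$0=\langle D_2',D_2'\rangle=-\sum_{j<l}(\lambda_j-\lambda_l)^2d_jd_l\langle S_j,S_l\rangle.$$
The claim follows because $\langle S_j,S_l\rangle\geq0$ for $j\neq l$.

\smallskip
\emph{Step 3: if $\langle S_j,\Theta\rangle>0$, then $P_2=\lambda_jP_1$ in $\Pic^0(A)\otimes\Q$.}
Let $S$ be the normalization of $S_j$. By adjunction (\cite[Chap. 4]{Kol13}), $N|_S\simq K_S+\Delta_S$ with $(S,\Delta_S)$ lc. So $N|_S$ is semi-ample by Theorem \ref{surf} (1), and hence $J|_S$ is semi-ample for both values of $r$.

Let $\Gamma$ be a general member of a base point free multiple of $J|_S$. None of its components maps into an $S_l$ with $l\neq j$. Since $\Theta\cdot\Gamma>0$ and $N\cdot\Gamma=0$, some component of $\Gamma$ has a normalization $C$ such that $C\to A$ is non-constant and $N\cdot C=0$. As $N|_S$ is semi-ample, $N|_C\simq0$.

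If $S_l$, $l\neq j$, meets the image of $C$, then $S_l\cdot\Gamma>0$, so $\lambda_l=\lambda_j$ by Step 2. Hence the support of $D_2'-\lambda_jD_1'$ is disjoint from the image of $C$, and
$$0\simq(D_2'-\lambda_jD_1')|_C\simq a^*(P_2-\lambda_jP_1)|_C.$$
The claim follows from Lemma \ref{av} (1).

\smallskip
Since $\langle D_1',\Theta\rangle>0$, Step 3 applies to at least one $j$. If $P_1=0$ in $\Pic^0(A)\otimes\Q$, then $P_2=0$ too. Otherwise $\lambda_j$ takes the same value $\lambda$ for all $j$ with $\langle S_j,\Theta\rangle>0$. The remaining $j$ have $\langle S_j,\Theta\rangle=0$, so
$$\langle N,\Theta\rangle=\langle D_2',\Theta\rangle=\lambda\langle D_1',\Theta\rangle=\lambda\langle N,\Theta\rangle.$$
Thus $\lambda=1$ and $P_1=P_2$.
\end{proof}

We now finish the proof of Theorem \ref{main}, so assume that $X$ is not uniruled.

\subsection{The case $\dim Z\geq2$}\label{high}
We claim that
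\begin{equation}\label{cbf}
M\simq K_Z+\Delta_Z\qquad\text{for some }\Delta_Z\geq0.
\end{equation}
If $\dim Z=3$, then $g$ is birational and we take $\Delta_Z=g_*B$.

If $\dim Z=2$, then $\deg K_{X_\eta}=-\deg B_\eta\leq0$, so $X_\eta$ is smooth by Theorem \ref{ell} (1). It has genus one because $X$ is not uniruled. Apply Theorem \ref{ell} (2) to smooth models of $X$ and $Z$, and push forward to $X$. We find that $K_X-g^*K_Z$ is $\Q$-linearly equivalent to an effective divisor over a smooth open set $Z^\circ\subset Z$ with finite complement. Adding $B$, the same is true of $g^*(M-K_Z)$. As $g_*\OO_X=\OO_Z$, a positive multiple of $M-K_Z$ has a non-zero section on $Z^\circ$, hence on $Z$. This proves \eqref{cbf}.

Now apply Theorem \ref{dichotomy}. In case (a), take two elements of $|K_Z+mM|_A$, add $\Delta_Z$, divide by $m+1$ and pull back to $X$. This gives two elements of $|L|_A$, so $L$ is semi-ample by Proposition \ref{two}. In case (b), the effective divisor $\Delta_Z\simq M$ is numerically trivial, hence zero, and $L\simq0$.

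\subsection{The case $\dim Z=1$}\label{curve}
Here $Z$ is a smooth curve of positive genus, finite over $A$. If $\deg M>0$ we are done, so assume that $L\equiv0$. Let $H$ be an ample divisor on $X$ and $X_z$ a fiber of $g$. Since $(H-sX_z)^3=H^3-3sH^2\cdot X_z$, there is a unique rational $t>0$ such that $N=H-tX_z$ satisfies $N^3=0$. The divisor $N$ is ample over $A$, and $N\not\equiv0$.

We claim that $N$ is nef. Otherwise the largest $s_0$ with $H-s_0X_z$ nef is less than $t$, so $H-s_0X_z$ is big. For a rational $s$ slightly larger than $s_0$ we then have $H-sX_z\simq D'\geq0$ with $D'$ not nef. For small $\delta>0$ the pair $(X,B+\delta D')$ is klt, and its log canonical divisor is numerically $\delta D'$. By Theorem \ref{mmp} (1), $D'$ is negative on a rational curve. This is impossible, since rational curves lie in fibers of $g$ and $D'$ is $g$-ample.

Theorem \ref{dichotomy}, applied to $X$ and $N$, gives an element of some $|K_X+mN|_A$ with $m>0$. Adding $B$, we obtain an effective $D\equiv mN$. For all small rational $\delta>0$, the pair $(X,B+\delta D)$ is klt, and $L+\delta D$ is nef and ample over $A$. The variety attached to this pair at the beginning of the section is therefore $X$ itself. By Sec. \ref{high}, $L+\delta D$ is semi-ample.

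This divisor is not ample, as $N^3=0$. So there is a curve on $X$, with normalization $C$, such that $N\cdot C=0$. Then $(L+\delta D)|_C\simq0$ for all small rational $\delta>0$. Comparing two values of $\delta$ gives $L|_C\simq0$. Finally, $C$ surjects onto $Z$ because $N$ is $g$-ample. By Lemma \ref{std} (2), $M$ is semi-ample, and so is $L$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The uniruled case}

\begin{proof}[Proof of Corollary \ref{uniruled}]
Only the case $\dim Z=2$ needs a change. Witaszek's formula \cite[Theorem 1]{Wit21} applies, for $p>3$, to any projective lc pair with a fibration $g$ of relative dimension one such that $K_X+B\simq g^*M$. It gives a finite purely inseparable morphism $\pi\colon T\to Z$ with $T$ normal, a rational $t\in[0,1]$ and $\Delta_T\geq0$ such that
$$\pi^*M\simq t\,\pi^*K_Z+(1-t)(K_T+\Delta_T).$$
Apply Theorem \ref{dichotomy} to $(Z,M)$ and to $(T,\pi^*M)$. Let $m_1$ and $m_2$ be the resulting integers, where we put $m_i=0$ in case (b). Both $|K_Z+m_1M|_A$ and $|K_T+m_2\pi^*M|_A$ are non-empty, and
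$$t\,\pi^*(K_Z+m_1M)+(1-t)(K_T+m_2\pi^*M+\Delta_T)$$
is $\Q$-linearly equivalent to a positive multiple of $\pi^*M$.

Suppose that (a) holds for a summand with non-zero coefficient. Then $|\pi^*M|_A$ has two elements. So does $|M|_A$, since $\pi$ is a homeomorphism, and Proposition \ref{two} applies. Otherwise $M\equiv0$ and $\pi^*M\simq(1-t)\Delta_T\geq0$, so $M\simq0$.
\end{proof}

\end{document}
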